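\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ot}{\tilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ex}{\mathbb E}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dist}{dist}

\title{The connectivity threshold for partitioning a large tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every fixed $t\ge2$, the strong connectivity needed to partition a large tournament into $t$ strongly $k$-connected tournaments is $kt+k^{2/3+o(1)}$. The upper bound has a form that is uniform in $t$, and it applies as soon as the order is at least $52$ times the required connectivity. For tournaments of arbitrary order, connectivity $(5/2+o(1))kt$ suffices as $k\to\infty$, whereas $(1+o(1))kt$ does not.
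\end{abstract}

\section{Introduction}

Hajnal \cite{Haj} and Thomassen \cite{Tho} showed that a graph of sufficiently high connectivity splits into two $k$-connected induced subgraphs. This paper is about how much connectivity is lost when a tournament is split in the same way.

A digraph is \emph{strongly $k$-connected} if it has more than $k$ vertices and remains strongly connected whenever fewer than $k$ vertices are deleted. A \emph{$(k,t)$-partition} of a tournament is a partition of its vertices into $t$ sets that induce strongly $k$-connected tournaments. Let $f_t(k)$ be the least $K$ such that every strongly $K$-connected tournament has a $(k,t)$-partition, and let $g_t(k)$ be the least $K$ for which this holds with finitely many exceptions. The question of whether $f_t(k)$ is finite goes back to Thomassen (see \cite{Reid}).

Chen, Gould and Li \cite{CGL} proved that $g_t(1)=t$. In general $g_t(k)\ge kt$, as noted by Kang and Kim \cite{KK}. K\"uhn, Osthus and Townsend \cite{KOT} answered Thomassen's question with the bound $f_t(k)=O(k^7t^4)$, and Gir\~ao and Letzter \cite{GL} proved that $f_t(k)\le c\,kt$ for a large constant $c$. Recently Jian, Gao and Zhou \cite{JGZ} obtained $f_t(k)\le100(kt+1)$, as a case of a theorem that also covers unequal connectivities and near-tournaments. For large tournaments, we determine the optimal constant and the exponent of the second-order term.

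\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all positive integers $k$, $t$ and
\[
K\ge t\bigl(k+Ck^{2/3}\log^C(3k)\bigr).
\]
If a strongly $K$-connected tournament has at least $52K$ vertices, or has all in- and out-degrees at least $5K/2$, then it has a $(k,t)$-partition.
\end{theorem}

A random partition suggests an error term of order $\sqrt k$. In fact the exponent $2/3$ cannot be lowered.

\begin{theorem}\label{thm:lower}
For every $t\ge2$ there is $c_t>0$ such that $g_t(k)\ge kt+c_tk^{2/3}$ for all large $k$.
\end{theorem}

Thus $g_t(k)=kt+k^{2/3+o(1)}$ for every fixed $t\ge2$. The second alternative in Theorem~\ref{thm:main} gives
\[
f_t(k)\le(5/2+o(1))kt\qquad\text{as $k\to\infty$, uniformly in $t$.}
\]
Here $5/2$ cannot be replaced by $1$, so Theorem~\ref{thm:main} needs some hypothesis besides connectivity.

\begin{proposition}\label{prop:small}
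There is $c>0$ such that $f_2(k)\ge(2+c)k$ for all large $k$.
\end{proposition}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelims} collects tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the two lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists what remains open. From now on we drop the word `strongly', and all paths in tournaments are directed.

\section{Overview of proof}\label{sec:overview}

It is enough to split a $K$-connected tournament in two while losing about $K^{2/3}$ of its connectivity. Colouring vertices independently fails, because a cut may be crossed only by a matching, and then a constant fraction of that matching is lost.

We first join the vertices of lowest out-degree to those of highest out-degree by a minimal system of paths, as in \cite{KOT,GL}. We represent the vertices by intervals, in a variant of \cite[Lemma 2.5]{JGZ}. This lets us cut long paths into short segments and reconnect them after colouring.

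Next we choose at most one edge for each of $O(K)$ vertices, so that the relevant cuts remain large when the chosen edges have weight $1$ and all other edges have weight $K^{-2/3}$. This uses uncrossing, in the spirit of Mader \cite{Mad} and of Frank and Jord\'an \cite{FJ}. The chosen edges almost form a forest. Deleting about $K^{2/3}$ vertices breaks it into pieces of order about $K^{1/3}$, and colouring whole pieces causes fluctuations of order $\sqrt{K\cdot K^{1/3}}=K^{2/3}$. This balance is the source of the exponent.

Exponentially many cuts must still be controlled. The container algorithm of Kleitman and Winston \cite{KW} reduces them to roughly $\exp(K^{1/3})$ linear conditions, which is too many for a union bound. We show that these conditions lie close to a subspace of dimension about $K^{2/3}$, and we satisfy the conditions in that subspace exactly, by partial colouring. Discrepancy theory was applied to the out-degree version of the splitting problem by Alon, Bang-Jensen and Bessy \cite{ABB}.

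\section{Notation and preliminaries}\label{sec:prelims}

In this section and the next, $K$ is large and
\[
r=\lceil K^{1/3}\rceil,\qquad s=r^2.
\]
Logarithms are natural, and $\Ot(x)$ denotes a quantity of absolute value at most $x\log^CK$ for an absolute constant $C$. We write $\one_X$ for the indicator vector of $X$, and $\one_u=\one_{\{u\}}$. The set of vertices outside $X$ with an in-neighbour in $X$ is $N^+(X)$, and $N^-(X)$ is defined similarly. In a $k$-connected tournament on $n$ vertices,
\begin{equation}\label{eq:nbhd}
|N^\pm(X)|\ge\min\{k,n-|X|\}\qquad\text{for every }X\ne\emptyset.
\end{equation}
A tournament on $m$ vertices has average in- and out-degree $(m-1)/2$. We use this fact, the Chernoff--Hoeffding bounds and the basic theorems on flows and matchings \cite{Sch} without comment.

The first tool is due to Edmonds (see \cite[Chapter 41]{Sch}). It holds because each of the two families is spanned by a laminar subfamily, and the incidence matrix of the union of two laminar families is totally unimodular.

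\begin{lemma}\label{lem:tu}
Take two families of subsets of a finite set $E$, each closed under the union and the intersection of intersecting pairs. Suppose that $y\in\mathbb R^E$ is the unique solution of a system prescribing integer values for its sums over these sets and for some of its coordinates. Then $y$ is integral.
\end{lemma}

The second is the partial colouring lemma of Lovett and Meka \cite{LM}, rescaled, and with its approximation parameter removed by compactness.

\begin{lemma}\label{lem:lm}
Let $x\in[0,1]^N$, let $v_1,\dots,v_m\in\mathbb R^N$, and let $\lambda_1,\dots,\lambda_m\ge0$ satisfy $\sum_j\exp(-\lambda_j^2/16)\le N/16$. Then there is $x'\in[0,1]^N$, with at least $N/2$ coordinates in $\{0,1\}$, such that $|\langle x'-x,v_j\rangle|\le\lambda_j\|v_j\|_2$ for all $j$.
\end{lemma}

We apply it in the following setting. Let $\Phi$ be a graph on a set $\Xi$ with $|\Xi|\le K^4$. Call $\Phi$ \emph{breakable} if each component has at most one cycle, and deleting some $O(s)$ vertices leaves components of order $\Ot(r)$. For $\Delta\subseteq\Xi$, let $L_\Delta$ be the span of the vectors $\one_u-\one_w$, over the edges $uw$ of $\Phi-\Delta$.

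Let $\cV$ be a finite family of vectors $v\in[-2,2]^\Xi$, each with an \emph{allowance} $\gamma(v)\ge s$. Call $\cV$ \emph{manageable} if for every $\Delta\subseteq\Xi$ there is a random subspace $L$ such that $\Ex\dim L=\Ot(s)$ and
\begin{equation}\label{eq:manage}
\log(2|\cV|)\cdot\Ex\bigl[\dist(v,L+L_\Delta)^2\bigr]=\Ot\bigl(r(\gamma(v)+|\Delta|)\bigr)\qquad\text{for all }v\in\cV.
\end{equation}
For example, $K^{O(1)}$ vectors of squared norm $O(K)$ form a manageable family with allowance $s$: take $L=0$.

\begin{lemma}\label{lem:colour}
Let $\Phi$ be breakable, let $p_1,p_2\ge0$ have sum $1$, and consider $\Ot(1)$ manageable families. There are a set $\Delta$ of size $\Ot(s)$ and a $2$-colouring of $\Xi$ such that all edges of $\Phi-\Delta$ are monochromatic, and every vector $v$ in these families satisfies
\[
\sum_{u\text{ of colour }i}v_u=p_i\sum_{u\in\Xi}v_u+\Ot\bigl(\sqrt{s\gamma(v)}\bigr)\qquad(i=1,2).
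\]
\end{lemma}

\begin{proof}
Fix $\Delta$ and one family $\cV$. Let $\Pi$ be the expectation of the orthogonal projection onto $(L+L_\Delta)\cap L_\Delta^\perp$, and let $L^*$ be spanned by the eigenvectors of $\Pi$ with eigenvalue at least $1/2$. Then $\dim L^*\le2\operatorname{tr}\Pi=\Ot(s)$. Let $v'$ and $v^*$ be the components of $v$ orthogonal to $L_\Delta$ and to $L^*+L_\Delta$ respectively. Then
\begin{equation}\label{eq:residual}
\|v^*\|_2^2\le2\langle v',(I-\Pi)v'\rangle=2\,\Ex\bigl[\dist(v,L+L_\Delta)^2\bigr].
\end{equation}
Choose $m=\Ot(s)$ which, for every $\Delta$, bounds the sum of $\dim L^*+1$ over the families.

The \emph{pieces} are the components of $\Phi-\Delta$ and the single vertices of $\Delta$. We maintain a set $\Delta$ of size $\Ot(s)$ and a vector $x\in[0,1]^\Xi$ that is constant on pieces. Initially $\Delta$ is given by breakability and $x\equiv p_1$.

While at least $16m$ pieces have a fractional value, apply Lemma~\ref{lem:lm} with one variable for each such piece. Use threshold $0$ for a basis of each $L^*$, and threshold $4\sqrt{\log(2|\cV|)}$ for each $v^*$ with $v\in\cV$. Each vector is replaced by its sums over the fractional pieces, which multiplies its norm by at most $\Ot(\sqrt r)$. The change in $x$ is orthogonal to every $L^*+L_\Delta$. Hence, by \eqref{eq:manage} and \eqref{eq:residual}, it changes $\langle x,v\rangle$ by $\Ot(\sqrt{s\gamma(v)})$.

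After $O(\log K)$ applications fewer than $16m$ pieces are fractional. Add at most two vertices from each of them to $\Delta$, so as to split it into single vertices and pieces of at most half its order. Then start again, with the subspaces belonging to the new $\Delta$. After $O(\log K)$ such stages only $\Ot(s)$ single vertices are fractional. Round these arbitrarily, and give colour $1$ to the vertices with $x_u=1$.
\end{proof}

\section{The proof}\label{sec:proof}

Call a tournament \emph{$K$-ample} if it is $K$-connected and either has at least $52K$ vertices or has all in- and out-degrees at least $5K/2$.

\begin{proposition}\label{prop:two}
There is a constant $C_0$ such that the following holds for large $K$, with $E(K)=K^{2/3}\log^{C_0}K$. If $T$ is $K$-ample and $p_1,p_2\ge1/3$ have sum $1$, then $V(T)$ has a partition $\{V_1,V_2\}$ such that $T[V_i]$ is $K_i$-ample, where $K_i=\lceil p_iK-E(K)\rceil$.
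\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Proposition~\ref{prop:two}]
By enlarging $C$ we may assume that $k$ is large. It suffices to treat $K=\lceil t(k+C_1E(k))\rceil\le2kt$, where $C_1$ is a large constant. We split recursively. Given a $K^*$-ample tournament that is to be divided into $t^*\ge2$ parts, apply the proposition with $p_1=\lfloor t^*/2\rfloor/t^*$, and assign $p_it^*$ parts to $V_i$. The ratio $K^*/t^*$ does not increase, and it falls by at most $3E(2kt^*)/t^*$. Along a branch of the recursion $t^*$ decreases geometrically, so these losses add up to $O(E(k))$. Thus the ratio stays at least $k$, and the final parts are $k$-connected.
\end{proof}

The rest of this section proves Proposition~\ref{prop:two}. Write $V=V(T)$ and $n=|V|$. We think of $V_1,V_2$ as colour classes, and call a set \emph{rich} if it has at least $K_i$ vertices in $V_i$ for both $i$. The constant $C_0$ is chosen last, so that $E(K)$ exceeds all error terms $\Ot(s)$ below.

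Our parts will clearly have more than $K_i$ vertices. So if $T[V_i]$ is not $K_i$-connected, it has a \emph{separation}: a partition $\{X,S,Y\}$ of $V_i$ with $X,Y\ne\emptyset$, $|S|<K_i$ and no edge from $X$ to $Y$. In a separation,
\begin{equation}\label{eq:rich}
\text{every rich subset of the out-neighbourhood of a vertex of $X$ meets $X$.}
\end{equation}

\subsection{Tournaments with few vertices}

Suppose that $n<52K$, so that all in- and out-degrees are at least $5K/2$. Order $V$ by increasing out-degree, and let $B$ and $A$ consist of the first and last $K$ vertices.

Let $b\in B$. We claim that every non-empty $Z\subseteq N^+(b)$ contains a vertex with at least $K$ out-neighbours outside $Z$. Otherwise each $v\in Z\sm B$ has fewer than $K$ in-neighbours in $Z$, because $d^+(v)\ge d^+(b)\ge|Z|$. Then $|Z|<3K$, so some vertex of $Z$ has out-degree less than $3K/2+K$, a contradiction. We can therefore order $N^+(b)$ so that each $v\in N^+(b)$ has a set $W(b,v)$ of $K$ out-neighbours, each of which precedes $v$ or lies outside $N^+(b)$. Do the same for $A$, with directions reversed.

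Take $K$ disjoint paths from $B$ to $A$ and discard the $O(s)$ paths with more than $r$ vertices. Independently give each remaining path, and each other vertex, colour $i$ with probability $p_i$. By Hoeffding's inequality, with positive probability there are at least $K_i$ paths of colour $i$, all the sets $W(b,v)$ and their reversed analogues are rich, and all in- and out-degrees in $T[V_i]$ are at least $5K_i/2$.

Suppose that $\{X,S,Y\}$ is a separation of $T[V_i]$. Some path of colour $i$ avoids $S$, and it starts in $Y$ or ends in $X$. By symmetry there is $b\in B\cap Y$. Then $X\subseteq N^+(b)$, and the first vertex of $X$ in our order contradicts \eqref{eq:rich}.

From now on we assume that $n\ge52K$.

\subsection{Building paths}

Put $\Lambda=s(\lceil\log(200K)\rceil+2)$ and $K'=K-2\Lambda-2$. Order $V$ by increasing out-degree. Let $B_0,B_1,B_2$ consist of the first $2K$, $10K$ and $26K$ vertices, and let $A_0,A_1,A_2$ consist of the last $2K$, $10K$ and $26K$ vertices. Put $\Omega=A_1\cup B_1$, and let $\kappa(v)$ be $0$ on $\Omega$ and $1$ elsewhere. Choose a family $\cP$ of $K'$ disjoint paths from $B_0$ to $A_0$ with as few vertices outside $\Omega$ as possible.

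In the \emph{short case}, all the paths lie in $\Omega$. We then replace each path by one of its edges from $B_1$ to $A_1$, and put $j=1$, $U^+=B_2$ and $U^-=A_2$.

Otherwise we are in the \emph{long case}, and we put $j=0$. There are then integers $\ell\ge1$ and $0\le\alpha(v)\le\beta(v)\le\ell$, for $v\in V$, with the following properties.
\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P1} $\alpha(v)\le\beta(u)$ for every edge $uv$, with equality on the edges of $\cP$.
\item\label{P2} $\alpha=0$ on $B_0$ and $\beta=\ell$ on $A_0$.
\item\label{P3} $\beta-\alpha\ge\kappa$ on $V(\cP)$, and $\beta-\alpha\le\kappa$ elsewhere.
\end{enumerate}
To see this, split each $v$ into an entrance and an exit, joined by an arc of capacity $1$ and cost $\kappa(v)$. All other arcs, including those from a source to $B_0$ and from $A_0$ to a sink, have infinite capacity and cost $0$. As $\cP$ is a minimum-cost flow, there is an integer potential that increases along each residual arc by at most its cost. Normalise it to be $0$ at the source, let $\ell$ be its value at the sink, and truncate it to $[0,\ell]$. Let $\alpha(v)$ be its value at the entrance of $v$, and $\beta(v)$ the larger of its values at the entrance and the exit.

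By \ref{P1}, $v$ dominates $u$ whenever $\beta(u)<\alpha(v)$. Say that $v$ \emph{covers} $\tau$ if $\alpha(v)\le\tau\le\beta(v)$. Each path has at most two vertices outside $\Omega$ that cover $\tau$, so we also have the following.
\begin{enumerate}[resume,label=\rm(P\arabic*)]
\item\label{P4} Each $\tau$ is covered by $O(K)$ vertices of $V(\cP)$.
\end{enumerate}
Still in the long case, define
\begin{align*}
X_0&=\{v\in\Omega:\beta(v)=0\},& U^+&=X_0\cup\{v\in B_1:\alpha(v)=0\},\\
Y_0&=\{v\in\Omega:\alpha(v)=\ell\},& U^-&=Y_0\cup\{v\in A_1:\beta(v)=\ell\}.
\end{align*}
The set $S_0=\{v\in\Omega\cup V(\cP):\alpha(v)=0<\beta(v)\}$ consists of one vertex from each path. Hence $|X_0|\ge|B_0|-K'\ge K$.

In both cases $U^+$ and $U^-$ are disjoint and have size at most $26K$. Put $U=U^+\cup U^-$. Each path consists of a non-empty initial part in $U^+$, a possibly empty \emph{middle} outside $U$, and a non-empty final part in $U^-$. Let $J^+$ and $J^-$ be the sets of first and last vertices of the paths. Let $R^+$ and $R^-$ be the sets of first and last vertices of the non-empty middles. This set-up is symmetric under reversing all edges.

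\subsection{Choosing edges to keep monochromatic}

Let $G$ be a bipartite graph between a left and a right copy of $V$, where $uv$ joins the left copy of its \emph{tail} $u$ to the right copy of its \emph{head} $v$. Its edges are the following.
\begin{itemize}
\item The loop $uu$, for each $u\in U$.
\item For $u\in U^+$, all edges of $T$ from $u$ to $U\cup R^+$, and $K$ further edges leaving $u$ (or all of them, if there are fewer).
\item For $u\in U^-$, all edges of $T$ from $U\cup R^-$ to $u$, and $K$ further edges entering $u$ (or all of them).
\end{itemize}
By \eqref{eq:nbhd}, $|N_G(X)|\ge|X|+K$ for every non-empty left set $X\subseteq U^+$, and likewise for right subsets of $U^-$. Define a left set and a right set by
\[
\cL=(U\cup R^-)\sm J^-,\qquad\cR=(U\cup R^+)\sm J^+.
\]
The path edges not inside a middle, together with the loops on $U\sm V(\cP)$, form a perfect matching between $\cL$ and $\cR$.

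A \emph{cut} consists of a left set $X$, a right set $Y$ and one of the following three types, which determines its \emph{demand}.
\begin{center}
\begin{tabular}{lll}
type & condition & demand\\ \hline
central & $X\subseteq\cL$, $Y\subseteq\cR$ & $|X|+|Y|-|\cL|$\\
out & $\emptyset\ne X\subseteq U^+$ & $|X|+|Y|-n+K'$\\
in & $\emptyset\ne Y\subseteq U^-$ & $|X|+|Y|-n+K'$
\end{tabular}
\end{center}
The edges from $X$ to $Y$ \emph{cross} the cut. A non-negative weighting $c$ of $E(G)$ \emph{satisfies} the cut if their total weight $c(X,Y)$ is at least the demand, and the cut is \emph{tight} if equality holds. We identify subgraphs with $0/1$ weightings. By the preceding paragraph, $G$ satisfies all cuts.

The \emph{wide} cuts are the central cuts, the out-cuts with $n-|Y|\ge K'+2$ and the in-cuts with $n-|X|\ge K'+2$. For a set $F$ of edges, let $c_F$ be $1$ on $F$ and $1/s$ on the other edges.

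\begin{proposition}\label{prop:forest}
There are sets $F^+,F^-\subseteq E(G)$ with the following properties.
\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1} The edges of $F^+$ have distinct tails, all in $U^+$. The edges of $F^-$ have distinct heads, all in $U^-$.
\item\label{F2} $c_{F^+}$ satisfies all wide out-cuts, and $c_{F^-}$ satisfies all wide in-cuts.
\item\label{F3} $c_{F^+\cup F^-}$ satisfies all central cuts.
\end{enumerate}
\end{proposition}

\begin{proof}
Call cuts $(X,Y)$ and $(X',Y')$ \emph{compatible} if both are central, or neither is an in-cut and $X\cap X'\ne\emptyset$, or neither is an out-cut and $Y\cap Y'\ne\emptyset$. Their \emph{meet} $(X\cap X',Y\cup Y')$ and \emph{join} $(X\cup X',Y\cap Y')$ are then cuts of the same two types. If the types differ, the type `out' goes to the meet and the type `in' to the join. Passing to the meet and join preserves the total demand and does not increase the total weight. In particular, if all four cuts are satisfied and the first two are tight, then all four are tight.

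We run one argument in two settings.
\begin{enumerate}[label=\rm(\Roman*)]
\item $\cF$ consists of all cuts and $\cF^*$ of the central cuts. The \emph{guarded} vertices are those of $\cL$ and $\cR$. The \emph{special} vertices are the left copies of $U^+$ and the right copies of $U^-$.
\item $\cF=\cF^*$ consists of the central cuts and the out-cuts. The guarded vertices are those of $\cL$, and the special vertices are the left copies of $U^+$.
\end{enumerate}
Special vertices are guarded in both settings. An edge of a subgraph is \emph{critical} if it crosses a cut of $\cF^*$ that is tight for that subgraph.

\begin{claim}\label{cl:one}
If $H\subseteq G$ satisfies $\cF$ and its special vertices have degree at least $K'+2$, then each guarded vertex is in at most one critical edge.
\end{claim}

\begin{proof}
Suppose that a left vertex $u$ is in two critical edges. The meet $(X,Y)$ of the corresponding tight cuts is tight, and both edges cross it. Removing $u$ from $X$ lowers the demand by $1$ and the weight by at least $2$. This is a contradiction unless $(X,Y)$ is an out-cut with $X=\{u\}$, and such a cut is not tight because $u$ has degree at least $K'+2$. Right vertices in setting (I) are treated symmetrically.
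\end{proof}

\begin{claim}\label{cl:round}
Suppose that $c\colon E(G)\to[0,1]$ satisfies $\cF$, that $(X,Y)\in\cF^*$ is tight, and that $c$ is integral outside the set $E_0$ of edges crossing $(X,Y)$. Then $c$ is a convex combination of subgraphs that satisfy $\cF$, make $(X,Y)$ tight and agree with $c$ outside $E_0$.
\end{claim}

\begin{proof}
The $[0,1]$-weightings with these three properties form a polytope in $\mathbb R^{E_0}$. A cut of $\cF$ crossed by an edge of $E_0$ is compatible with $(X,Y)$. As $(X,Y)$ is tight, its inequality follows from those of its meet and join with $(X,Y)$. Call these meets \emph{lower} cuts and these joins \emph{upper} cuts. They suffice to define the polytope, together with the bounds and the tightness of $(X,Y)$.

Fix a vertex of the polytope. An edge of $E_0$ crosses a lower cut $(X',Y')$ exactly when its tail is in $X'$. Two tight lower cuts crossed by a common edge are compatible, and their meet and join are tight lower cuts. So the subsets of $E_0$ crossing tight lower cuts form a family as in Lemma~\ref{lem:tu}. The same holds for upper cuts, with heads in place of tails. Hence the vertex is integral.
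\end{proof}

\begin{claim}\label{cl:prune}
Suppose that $H_0\subseteq G$ satisfies $\cF$ and that its special vertices have degree at least $K'+2+\Lambda$. Then there is $H\subseteq H_0$ that satisfies $\cF$, in which each guarded vertex has lost at most $\Lambda$ edges, and which has the following property. If $F\subseteq E(H)$ contains all critical edges of $H$, and the restriction of $c_F$ to $H$ satisfies the wide cuts of $\cF\sm\cF^*$, then it satisfies all wide cuts of $\cF$.
\end{claim}

\begin{proof}
For $H\subseteq H_0$, let $\lambda(v)$ be the number of edges lost at $v$. Define the \emph{potential} of $H$ as $\sum e^{\lambda(v)/s}$, over the guarded vertices that are in no critical edge. Call $H$ \emph{admissible} if it satisfies $\cF$, has potential at most $200K$, and has $\lambda(v)\le\Lambda-s$ for all guarded $v$. Then $H_0$ is admissible. Let $H$ be admissible with as few edges as possible.

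Suppose that $F$ violates the property. Raise the common weight of the edges of $H-F$ from $1/s$ until all wide cuts of $\cF$ are satisfied, which happens by weight $1$. At that moment some wide cut $(X,Y)\in\cF^*$ is tight and is crossed by an edge of $H-F$. This edge is not critical, so the cut is not tight for $H$.

If $(X,Y)$ is an out-cut then $|X|\ge2$, since it is wide and has non-negative demand. Thus removing a guarded vertex $v$ from the cut always leaves a wide cut. It follows that the crossing edges at $v$ have total weight at most $1$, so their number $m_v$ is at most $s$.

Now raise the weights of all non-crossing edges of $H$ to $1$. Each special vertex is then in at least $K'+2$ edges of weight $1$. Hence an out-cut $(X',Y')$ with $w=n-|Y'|\le K'+1$ has weight at least $|X'|(K'+2-w)$, which exceeds its demand $|X'|+K'-w$. The same applies to in-cuts in setting (I). So all of $\cF$ is satisfied. Claim~\ref{cl:round} gives a random proper subgraph $H'$ of $H$ that satisfies $\cF$, makes $(X,Y)$ tight, keeps all non-crossing edges, and keeps each crossing edge with probability at least $1/s$. Claim~\ref{cl:one} applies to every outcome.

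Critical edges of $H$ necessarily survive and remain critical, and every surviving crossing edge is critical. So if a guarded vertex $v$ is in a critical edge of $H$, then it is in no other crossing edge, and it loses nothing.

If $v$ is in no critical edge of $H$, then $\lambda(v)\le s\log(200K)$, so its new loss is at most $\Lambda-s$. It keeps at most one crossing edge. It is therefore in no critical edge of $H'$ with probability at most $1-m_v/s\le e^{-m_v/s}$, and its expected contribution to the potential does not increase. Thus some outcome $H'$ is admissible, a contradiction.
\end{proof}

Apply Claim~\ref{cl:prune} to $G$ in setting (I), obtaining $H$, and then to $H$ in setting (II), obtaining $H^+$. Let $F^+$ consist of the critical edges of $H^+$ with tail in $U^+$. Define $F^-$ symmetrically, again starting from $H$. Claim~\ref{cl:one} gives \ref{F1}. Claim~\ref{cl:prune} gives \ref{F2}, because only edges with tail in $U^+$ cross out-cuts.

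Every edge of $G$ has its tail in $U^+$ or its head in $U^-$, so $F^+\cup F^-$ contains all critical edges of $H$. Moreover, \ref{F2} was proved using only edges of $H$. The property of $H$ in Claim~\ref{cl:prune} now gives \ref{F3}.
\end{proof}

\subsection{Test sets and the colouring}

Everything defined here for $B_j$ and $U^+$ is also defined for $A_j$ and $U^-$, with directions reversed.

In the long case, let $D$ consist of the $K$ vertices of $V(\cP)\sm\Omega$ with smallest $\beta$. Let $\tau^*$ be the largest value of $\beta$ on $D$, and call $v$ \emph{early} if $\alpha(v)\le\tau^*$. If $|V(\cP)\sm\Omega|<K$, and in particular in the short case, put $D=\emptyset$ and call every vertex early.

Only $O(K)$ vertices of $V(\cP)$ have an early in-neighbour outside $V(\cP)$. This is trivial if $D=\emptyset$. Otherwise such vertices have $\alpha\le\tau^*+1$ by \ref{P1} and \ref{P3}. So they lie in $D\cup\Omega$ or cover one of $\tau^*,\tau^*+1$, and \ref{P4} applies.

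For $b\in B_j$, put $h=\max\{K,\lfloor d^+(b)/13\rfloor\}$ and
\[
Z_b=\{v\in N^+(b):|N^+(v)\sm N^+(b)|<h\}.
\]
A vertex of $Z_b\sm B_j$ has out-degree at least $d^+(b)$, so it has fewer than $h$ in-neighbours in $N^+(b)$. Hence $|Z_b|\le|B_j|+2h$. Every $v\notin B_{j+1}$ satisfies
\[
d^+(v)\ge\max\{d^+(b),|B_{j+1}|/2\}\ge|B_j|+3h.
\]
For early $v$ we can therefore choose a \emph{witness} $W(b,v)$ of size $h$ with
\[
W(b,v)\subseteq
\begin{cases}
N^+(v)\sm N^+(b)&\text{if }v\in N^+(b)\sm Z_b,\\
N^+(v)\sm Z_b&\text{if }v\in Z_b\sm B_{j+1}.
\end{cases}
\]
If $v\in V(\cP)$ or $d^+(b)\le K^4$, shrink the witness to size $K$. By the previous paragraph, the witnesses together contain $O(K^3)$ vertices of $V(\cP)$.

Let $\Xi_0$ consist of these vertices, the ends of the edges of $G$, and the set $D$ and its reversed analogue. \emph{Sever} each edge inside a middle whose tail is in $\Xi_0$ independently with probability $1/r$. This divides the middles into \emph{segments}. Let $\Xi$ consist of $\Xi_0$ and the heads of the severed edges, so $|\Xi|=O(K^3)$. By \ref{P4} and Chernoff's bound, we can fix an outcome in which every segment has $O(r\log K)$ vertices in $\Xi$, and
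\begin{equation}\label{eq:sever}
\text{for each $\tau\in\alpha(\Xi_0)$, only $O(s)$ severed edges $uv$ have $\alpha(u)\le\tau\le\beta(v)$.}
\end{equation}
In the short case there are no middles, and statements about them should be ignored.

Let $\Phi$ be the graph on $\Xi$ formed by the non-loop edges of $F^+\cup F^-$ and by an edge between any two successive vertices of $\Xi$ on a segment. We check that $\Phi$ is breakable. By \ref{F1}, once the segments are contracted, a connected subgraph has at most as many edges as it has vertices in $U$. So each component has at most one cycle, and its vertices outside $U$ form a single vertex or lie in a single segment. Delete one vertex from the cycle of each component with more than $r$ vertices in $U$, and then repeatedly delete the root of a minimal rooted subtree with more than $r$ such vertices. After $O(K/r)=O(s)$ deletions, all components have order $\Ot(r)$.

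For $z\in U^+$, fix a set $N_z\subseteq N_G(z)$ of size $K$. The \emph{test sets} are the witnesses of size $K$, the sets $N_z$, $J^+$, $D$ and $A_2\cup B_2$, the sets $X_0$ and $S_0$ in the long case, and the reversed analogues of all these. The indicator vectors of their intersections with $\Xi$ form a manageable family with allowance $s$.

A second manageable family with allowance $s$ consists of the vectors
\[
v_\tau=\sum_{\substack{uw\text{ severed}\\ \alpha(u)\le\tau}}\one_u-\sum_{\substack{uw\text{ severed}\\ \beta(w)<\tau}}\one_w\qquad(\tau\in\alpha(\Xi_0)).
\]
Indeed, consider a segment that is neither first nor last in its middle, avoids $\Delta$, and has no vertex covering $\tau$. Its contribution to $v_\tau$ is either $0$ or the difference of its two ends, and so lies in $L_\Delta$. There are $O(K+|\Delta|)$ other segments, so $\dist(v_\tau,L_\Delta)^2=O(K+|\Delta|)$.

Apply Lemma~\ref{lem:colour} to these two families and to $\Ot(1)$ further manageable families, which are constructed in the next two subsections and do not depend on the colouring. This gives a colouring of $\Xi$ and a set $\Delta$ of size $\Ot(s)$. Give each vertex of $V(\cP)\sm\Xi$ the colour of its predecessor on its path. Colour all remaining vertices independently, using colour $i$ with probability $p_i$.

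Test sets and witnesses avoid $V(\cP)\sm\Xi$. By Chernoff's bound, we can fix an outcome in which
\begin{equation}\label{eq:test}
|Q\cap V_i|=p_i|Q|+\Ot(s)\text{ for every test set $Q$, and every witness is rich.}
\end{equation}
Here we use that there are $K^{O(1)}$ test sets, all of size $O(K)$. A witness that is not a test set has $d^+(b)>K^4$, so most of it lies outside $\Xi$ and it fails to be rich with probability $\exp(-\Omega(d^+(b)))$. Each of the $O(K)$ vertices $b$ has at most $d^+(b)$ witnesses.

\subsection{Many out-neighbours in each colour}

\begin{proposition}\label{prop:out}
By including one further manageable family, we can ensure that $|N^+(X)\cap V_i|\ge p_iK-\Ot(s)$ for every non-empty $X\subseteq U^+$ and $i=1,2$. The same holds for in-neighbourhoods of subsets of $U^-$.
\end{proposition}

\begin{proof}
If $|X|<s$, apply \eqref{eq:test} to $N_z$ for some $z\in X$. To every larger $X$ we assign a \emph{container} $(X^*,W)$, in two phases.

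In the first phase, pick $z\in X$ and put $P=N_G(z)$. While some $u\in X$ has more than $s$ out-neighbours in $U^+\sm P$, add $N_G(u)$ to $P$. This happens $O(r)$ times. Let $X^*\supseteq X$ consist of the vertices of $U^+$ with at most $s$ out-neighbours in $U^+\sm P$. The tournament on $X^*\sm P$ has all out-degrees at most $s$, so it has at most $2s+1$ vertices. Add these to $P$. From now on we maintain
\begin{equation}\label{eq:invariant}
X\subseteq X^*\subseteq P,\qquad|P\sm N_G(X)|\le2s+1.
\end{equation}

In the second phase, let $W$ be the union of $P$ and the heads of the edges of $F^+$ with tail in $X^*$. Put
\[
g=|W|-|X^*|-K',\qquad e=e_G(X^*,V\sm W)/s.
\]
By \ref{F2}, $g+e\ge0$. Stop if $e\le\max\{g,0\}+s$. Otherwise $e\ge(|g|+s)/2$. Let the \emph{pivot} $u$ be the first vertex of $X^*$ with the most $G$-neighbours outside $W$; it has $\Omega(e/r)$ of them. If $u\in X$, add $N_G(u)$ to $P$. If not, remove $u$ from $X^*$. Update $W$, $g$ and $e$, and repeat.

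By \ref{F1}, a removal does not decrease $g$. A pivot in $X$ increases $g$ by $\Omega((|g|+s)/r)$, and $|g|=O(K^2)$, so $O(r\log K)$ pivots lie in $X$. These pivots and the vertices chosen in the first phase determine the outcome. Thus there are $\exp(\Ot(r))$ containers. For each of them put $\gamma=g+2s$. The stopping rule gives $\gamma\ge s$ and $e\le\gamma$.

\begin{claim}
The vectors $\one_{W\sm X^*}$, with allowances $\gamma$, form a manageable family.
\end{claim}

\begin{proof}
Let $\Delta\subseteq\Xi$ be arbitrary. For each $z\in U^+$ there is a fractional matching $f_z\le c_{F^+}$ from $U^+$ to $V\sm N_z$ whose values are multiples of $1/s$ and whose total weight is at least $|U^+|-(K-K')$. This follows from the max-flow min-cut theorem, since for $\emptyset\ne X'\subseteq U^+$ and $W'\supseteq N_z$, property \ref{F2} gives
\[
|U^+\sm X'|+|W'\sm N_z|+c_{F^+}(X',V\sm W')\ge|U^+|-K+K'.
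\]
For fixed $z$, call an edge \emph{light} if it is not in $F^+$ and has weight $1/s$ in $f_z$. Let $d_u$ be the number of light edges with tail $u$, and put $a_u=\frac1s\sum_{uw\text{ light}}(\one_w-\one_u)$. Call a right vertex \emph{loaded} if it receives weight at least $1/2$. There are $O(K)$ loaded vertices.

For each $z$ and each $m\in\{s,2s,4s,\dots\}$ with $m\le|U^+|$, sample the right vertices independently with probability $m/s^2$. Each $u$ with a sampled light neighbour picks one uniformly at random, say $w(u)$. By symmetry, a given light neighbour is picked with probability at most $1/d_u$. Let $L(z,m)$ be spanned by $\one_{N_z}$ and the vectors $\sum_{u:\,w(u)=w}a_u$, over the sampled loaded vertices $w$. Its expected dimension is $O(mK/s^2)$. Independently select each pair $(z,m)$ with probability $10\log K/m$, and let $L$ be the sum of the selected spaces. Then $\Ex\dim L=\Ot(K^2/s^2)=\Ot(s)$.

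Fix a container, and take $m$ with $m\le|X^*|<2m$. As $e_G(X^*,V\sm W)\le\gamma s\le\gamma|X^*|$, at least half of the vertices $z\in X^*$ have $|N_z\sm W|\le2\gamma$. The probability that no such pair $(z,m)$ is selected is at most $K^{-5}$. This event is negligible, since $|W|=O(K^2)$. Condition on the selection, and fix such a $z$.

We have $f_z(X^*,W)\ge|X^*|-\Ot(\gamma)$ and $|W\sm N_z|\le|X^*|+3\gamma$. So the part of $f_z$ between $X^*$ and $W\sm N_z$ saturates both sets up to a total deficit of $\Ot(\gamma)$. This has two consequences. First, $\one_{W\sm X^*}$ is within $\ell_1$-distance $\Ot(\gamma)$ of
\begin{equation}\label{eq:approx}
\one_{N_z}+\sum_{u\in X^*}a_u+\sum_{uw\in F^+,\ u\in X^*}f_z(uw)(\one_w-\one_u).
\end{equation}
The last sum is within $\ell_1$-distance $4|\Delta|$ of $L_\Delta$, as we may omit the edges meeting $\Delta$. Second, if $W_1$ is the set of loaded vertices in $W$, then
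\[
f_z(X^*,V\sm W_1)+f_z(U^+\sm X^*,W_1)=\Ot(\gamma).
\]
Let $\hat X=\{u:w(u)\in W_1\}$. Then $\sum_{u\in\hat X}a_u\in L$, and
\[
\Ex\sum_{u\in X^*\triangle\hat X}\frac{d_u}s\le\Ot(\gamma)+\sum_{u\in X^*}\frac{d_u}s\exp\Bigl(-\frac{md_u}{s^2}\Bigr)\le\Ot(\gamma)+\frac{s|X^*|}m=\Ot(\gamma).
\]
In \eqref{eq:approx}, replace $X^*$ by $\hat X$ in the first sum, and omit the edges meeting $\Delta$ from the second. We obtain a vector of $L+L_\Delta$ at expected $\ell_1$-distance $\Ot(\gamma+|\Delta|)$ from $\one_{W\sm X^*}$. Both vectors have bounded entries, so the same bound holds for the squared Euclidean distance. As there are $\exp(\Ot(r))$ containers, this proves \eqref{eq:manage}.
\end{proof}

Our colouring therefore satisfies
\[
|(W\sm X^*)\cap V_i|\ge p_i(K'+\gamma-2s)-\Ot(\sqrt{s\gamma})\ge p_iK-\Ot(s).
\]
By \eqref{eq:invariant}, all but $O(s)$ vertices $w\in W\sm X^*$ either lie in $N^+(X)$ or are the head of an edge $uw\in F^+$ with $u\in X^*\cap N^+(X)$. In the latter case, replace $w$ by $u$. This map is injective by \ref{F1}, and it preserves the colour unless $u$ or $w$ is in $\Delta$. The proposition follows.
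\end{proof}

\subsection{Many paths in each colour}

\begin{proposition}\label{prop:match}
By including $\Ot(1)$ further manageable families, we can ensure that, for $i=1,2$, the graph $G$ has a matching from $\cL\cap V_i$ to $\cR\cap V_i$ that misses only $\Ot(s)$ vertices of $\cL\cap V_i$.
\end{proposition}

\begin{proof}
Put $F=F^+\cup F^-$. By \ref{F3} there is a fractional perfect matching $f\le c_F$ between $\cL$ and $\cR$ whose values are multiples of $1/s$. The edges outside $F$ with positive weight form a bipartite graph on $O(K)$ vertices with maximum degree at most $s$.

We partition these edges into $\Ot(1)$ graphs $M$, each having numbers $D_1,D_2\le2s$ such that its degrees on side $l$ lie between $D_l/(8\log^2K)$ and $D_l$. To find one such graph, group the vertices on each side by their degrees in ranges $(D/2,D]$, with $D$ a power of two. Some two groups span at least a $1/\log^2K$ fraction of the edges. Repeatedly deleting vertices whose degree is too small removes at most half of those edges. Remove the resulting graph and iterate.

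Fix $M$, and number its sides so that $D_1\ge D_2$. Put $\delta(u)=d_M(u)/s$ and $m=e(M)/s$. For $C\subseteq V(M)$ let $v_C=\sum_{u\in C}\delta(u)\one_u$, where the two copies of a vertex use the same coordinate.

To each independent set $I$ of $M$ we assign a container $C\supseteq I$. Start with $C=V(M)$. Put $g=m-\delta(C)$ and $e=e(M[C])/s$, so that $g+e=e(M-C)/s\ge0$. Stop if $e\le\max\{g,0\}+s$. Otherwise $e\ge(|g|+s)/2$, and we take as pivot the first vertex on side $1$ with largest degree in $M[C]$. If it is in $I$, remove its neighbours from $C$. If not, remove the pivot itself. Repeat.

Side $1$ has $\Ot(KD_2/D_1)$ vertices, so a pivot in $I$ increases $g$ by at least $eD_1/\Ot(K)$. As before, it follows that there are $\exp(\Ot(K/D_1))$ containers. With $\gamma=g+2s\ge s$, each satisfies $e(M[C])+e(M-C)=O(\gamma s)$.

We claim that the vectors $v_C$, with allowances $\gamma$, form a manageable family. Sample the vertices of $M$ independently with probability $1/r$, and let each $u$ with a sampled neighbour pick one uniformly at random, say $w(u)$. Let $L$ be spanned by the vectors $v_{\{u:\,w(u)=w\}}$, over the sampled $w$. Then $\Ex\dim L=O(s)$. Let $\hat C$ consist of those $u$ for which $w(u)$ is defined and lies outside $C$. Then $v_{\hat C}\in L$, and
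\[
\Ex\,\delta(C\triangle\hat C)\le\frac2s\bigl(e(M[C])+e(M-C)\bigr)+\sum_u\frac{d_M(u)}s\exp\Bigl(-\frac{d_M(u)}r\Bigr)=O(\gamma).
\]
All entries of these vectors are $O(D_1/s)$, so $\Ex[\dist(v_C,L)^2]=O(\gamma D_1/s)$. Multiplying by $\Ot(K/D_1)$ gives $\Ot(r\gamma)$, as required. For each $M$ we include this family, and also the single vector $v_{V(M)\cap\cR}$ with allowance $s$.

Now let $I$ be an independent set in the subgraph of $G$ between $\cL\cap V_i$ and $\cR\cap V_i$. Its size is the total $f$-weight of the edges meeting it. For each $M$, the edges of $M$ meeting $I$ have weight at most
\[
\langle\one_{V_i},v_C\rangle\le p_i(m-\gamma+2s)+\Ot(\sqrt{s\gamma})\le p_im+\Ot(s),
\]
where $C$ is the container of $I\cap V(M)$. Up to $\Ot(s)$, this is the weight of the edges of $M$ with head in $V_i$. The edges of $F$ meeting $I$ also have their heads in $V_i$, apart from a weight of at most $2|\Delta|$. Hence $|I|\le|\cR\cap V_i|+\Ot(s)$, and K\H{o}nig's theorem gives the matching.
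\end{proof}

\begin{proposition}\label{prop:link}
For $i=1,2$ there are at least $p_iK-\Ot(s)$ disjoint paths from $J^+$ to $J^-$ inside $\Gamma_i=(U\cup V(\cP))\cap V_i$.
\end{proposition}

\begin{proof}
We first match tails of severed edges to heads of severed edges, within colour $i$. A tail $u$ dominates every head $w$ with $\beta(w)<\alpha(u)$. By the defect form of Hall's theorem, there is a matching that misses at most $\max\{0,\max_\tau\langle\one_{V_i},v_\tau\rangle\}$ tails. The sum of the entries of $v_\tau$ is the number of edges counted in \eqref{eq:sever}. So only $\Ot(s)$ tails are missed.

Combine this matching with the one from Proposition~\ref{prop:match} and with the edges inside segments that have both ends in $V_i$. At most $2|\Delta|$ edges inside segments are not monochromatic. We obtain a digraph on $\Gamma_i$, possibly with loops, in which all in- and out-degrees are at most $1$ and no edge enters $J^+$. Only $\Ot(s)$ vertices outside $J^-$ have out-degree $0$. Follow this digraph from each vertex of $J^+\cap V_i$, and use \eqref{eq:test}.
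\end{proof}

\subsection{Both colour classes are highly connected}

Applying \eqref{eq:test} to $A_2\cup B_2$ gives $|V_i|\ge52K_i$. It remains to rule out a separation $\{X,S,Y\}$ of $T[V_i]$. One of the paths in Proposition~\ref{prop:link} avoids $S$, so by symmetry there is $b\in Y\cap J^+\subseteq B_j$. Then $X\subseteq N^+(b)$.

We claim that $X\subseteq B_{j+1}$. If not, there is an early $v\in X\sm B_{j+1}$ all of whose out-neighbours in $X$ are early. This is clear if all of $X$ is early. Otherwise some vertex of $X$ dominates the rich set $D$, and by \eqref{eq:rich} we can take $v\in X\cap D$. Now either $v\notin Z_b$, or \eqref{eq:rich} gives a vertex of $X$ in $W(b,v)$. In both cases there is an early $v'\in X\sm Z_b$. But $W(b,v')$ is rich and disjoint from $N^+(b)\supseteq X$, contradicting \eqref{eq:rich}.

If $X\subseteq U^+$, then Proposition~\ref{prop:out} gives $|S|\ge K_i$, a contradiction. This settles the short case. We may thus assume that we are in the long case, that $X\subseteq B_1$, and that some vertex of $X$ has $\alpha>0$. This vertex dominates the rich set $X_0$, so $X\cap X_0\ne\emptyset$. By Proposition~\ref{prop:out}, the set $N=N^+(X\cap X_0)\cap V_i$ has size at least $p_iK-\Ot(s)$. We have $N\subseteq S\cup X$, and $\alpha=0$ on $N$ by \ref{P1}. Since $N\cap X\subseteq B_1\sm X_0$, it follows that $N\cap X\subseteq S_0$.

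On each path from Proposition~\ref{prop:link}, the last vertex with $\alpha=0$ lies in $S_0$, by \ref{P1} and \ref{P2}. Keep only the part of the path from that vertex on. By \eqref{eq:test}, all but $\Ot(s)$ vertices of $S_0\cap V_i$ start one of these shortened paths. Each such path ends in $A_0$, which is disjoint from $X$. So if it starts in $N\cap X$, it contains a vertex of $S$ with $\alpha>0$, that is, a vertex of $S\sm N$. Therefore
\[
|S|\ge|N\cap S|+|N\cap X|-\Ot(s)\ge p_iK-\Ot(s)\ge K_i.
\]
This contradiction proves Proposition~\ref{prop:two}, and with it Theorem~\ref{thm:main}.\qed

\section{Lower bounds}\label{sec:lower}

The \emph{circular tournament} on $\mathbb Z_{2m+1}$ has edges from $x$ to $x+1,\dots,x+m$. It is $m$-connected, because after deleting fewer than $m$ vertices each remaining vertex dominates the next one. We use the following consequence.
\begin{enumerate}[label=\rm(C)]
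\item\label{C} If a matching of size $m$ leaves a copy of this tournament, then every non-empty subset $X$ of the copy has at least $m$ out-neighbours among the rest of the copy and the heads of the matching.
\end{enumerate}
Indeed, if $X\cup N^+(X)$ contains the copy, then each matching edge has an end in $N^+(X)$. Otherwise $N^+(X)$ separates the copy.

\subsection{The second-order term}

The construction forces about $k^{2/3}$ stars of order about $k^{1/3}$ to be nearly monochromatic. It then tests their colours against the following matrix.

\begin{lemma}\label{lem:matrix}
For every $\eta\in(0,1/2)$ there is $\zeta>0$ such that, for large even $\mu$, some $\mu\times\mu$ matrix $H$ with entries $\pm1$ has the following properties. Its row and column sums are $0$, and its operator norm is $O(\sqrt\mu)$. For every set $I$ of rows with $\eta\mu\le|I|\le(1-\eta)\mu$, every interval of length $\zeta\sqrt\mu$ contains fewer than $\eta\mu/2$ entries of $H^{\mathsf T}\one_I$.
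\end{lemma}

\begin{proof}
Take $H=(H_0\mid-H_0)$, where the columns of $H_0$ are independent uniformly random sign vectors with sum $0$. Such a column can be generated by pairing the rows at random and giving each pair opposite random signs. Hoeffding's inequality then gives $\mathbb P(|u^{\mathsf T}H_0v|>x)\le2e^{-x^2/4}$ for unit vectors $u,v$. A union bound over $1/4$-nets of the two spheres shows that $\|H\|=O(\sqrt\mu)$ with high probability.

For fixed $I$, the entries of $H_0^{\mathsf T}\one_I$ are independent. They are affine images of hypergeometric variables, and take each value with probability $O_\eta(\mu^{-1/2})$. If the last property fails, then $\eta\mu/4$ of them lie in an interval of length $\zeta\sqrt\mu$. Summing over $I$, the interval and the set of entries, this has probability at most $O(\mu)\,4^\mu\,O_\eta(\zeta)^{\eta\mu/4}$, which is $o(1)$ for small $\zeta$.
\end{proof}

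\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Implicit constants in this proof depend only on $t$. Let $\eta=1/(3t)$, let $\eps>0$ be small in terms of $t$, and let $k$ be large. Put $a=\lceil k^{1/3}/\eps\rceil$ and $q=3a$. For even $\mu$ put
\[
b=4\mu+1,\qquad K=qb+2\mu,
\]
and take the least even $\mu$ with $K\ge kt+\eps\mu$. Then $\mu=\Theta(\eps k^{2/3})$ and $K\le kt+2\eps\mu$. It suffices to construct arbitrarily large $K$-connected tournaments with no $(k,t)$-partition.

\medskip\noindent\emph{The construction.}
Let $B$ be the union of \emph{blocks} $G_1,\dots,G_{2q+1}$, each a circular tournament on $\mathbb Z_b$. The block $G_i$ dominates $G_{i+1},\dots,G_{i+q}$, with indices modulo $2q+1$. Thus $|B|=2K+1$.

Let $Z=Z^1\cup Z^2$, where $Z^1$ and $Z^2$ index the rows and columns of the matrix $H$ from Lemma~\ref{lem:matrix}. Let $S=Z\cup S'$ be a transitive tournament with $|S'|=(q+1)b$. Let $A$ be an arbitrarily large transitive tournament, and let $A_0$ consist of its first $K$ vertices, which dominate the others. Direct all edges from $S$ to $A\cup B$ and from $A$ to $B$, with the following exceptions.
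\begin{itemize}
\item A perfect matching is directed from $G_{q+1}\cup\dots\cup G_{2q+1}$ to $S'$.
\item For each $i\le q$, perfect matchings are directed from the vertices $1,\dots,\mu$ of $G_i$ to $Z^1$, and from its vertices $2\mu+1,\dots,3\mu$ to $Z^2$. The vertex matched to $z$ is the \emph{leaf} of $z$ in $G_i$.
\item Let $z\in Z^1$ and $z'\in Z^2$. If $H_{zz'}=-1$, the leaves of $z$ in $G_1,\dots,G_a$ dominate $z'$. If $H_{zz'}=1$, the leaves of $z'$ in $G_{a+1},\dots,G_{2a}$ dominate $z$.
\item A set $Q$ of size $K-a\mu/2$ dominates $Z$, and each $\sigma\in S'$ is dominated by a set $Q_\sigma$ of size $K$. These are pairwise disjoint subsets of $A\sm A_0$.
\end{itemize}

Every non-empty $X\subseteq B$ has $|N^+(X)|\ge K$. Indeed, if $B\subseteq X\cup N^+(X)$, then each matching edge to $S'$ has an end in $N^+(X)$. Otherwise some block meeting $X$ is followed by $q$ blocks missing $X$, and \ref{C} gives $|N^+(X)|\ge qb+2\mu$.

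Now delete fewer than $K$ vertices. Every remaining vertex of $A$ reaches $B$, every remaining vertex of $B$ reaches $S$, and $S$ dominates $A_0$. Each remaining vertex of $A_0$ dominates $B\cup(A\sm A_0)$, a set in which every vertex of $S$ had at least $K$ in-neighbours. So the tournament is $K$-connected.

Suppose that $\{V_1,\dots,V_t\}$ is a $(k,t)$-partition, and regard the parts as colours.

\medskip\noindent\emph{Most blocks contain all colours.}
Write
\[
x_{ic}=|G_i\cap V_c|,\qquad D_{ic}=\sum_{l=1}^qx_{i+l,c},\qquad n_c=|B\cap V_c|,\qquad z_c=|Z\cap V_c|.
\]
Each $V_c$ meets $B$. Otherwise its last vertex in $A$, or its last vertex in $S$ if it misses $A$, would have out-degree at most $2\mu<k$ in $V_c$.

If $x_{ic}>0$ then $D_{ic}\ge k-O(b)$. Divide $B$ into the two halves $G_1\cup\dots\cup G_q$ and $G_{q+1}\cup\dots\cup G_{2q+1}$. If one half meets $V_c$, then its last block that does so shows that the other half has at least $k-O(b)$ vertices in $V_c$. Both halves have size $kt+O(b)$. So each has $k+O(b)$ vertices of each colour, and $n_c=2k+O(b)$.

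Suppose that $x_{ic}>0$. For $i\le q$ apply \eqref{eq:nbhd} to $G_i\cap V_c$, and for $i>q$ consider a vertex of smallest out-degree in $G_i\cap V_c$. We get
\begin{equation}\label{eq:block}
k\le D_{ic}+z_c\quad(i\le q),\qquad k\le D_{ic}+x_{ic}/2+1\quad(i>q).
\end{equation}
Multiply by $x_{ic}$ and sum. Since $\sum_ix_{ic}D_{ic}=(n_c^2-\sum_ix_{ic}^2)/2$, this gives
\[
\frac12\sum_c\sum_{i\le q}x_{ic}^2\le\sum_c\Bigl(n_c\bigl(\tfrac{n_c}2-k+1\bigr)+z_c\sum_{i\le q}x_{ic}\Bigr)=k(|B|-2kt)+2\mu k+O(b^2).
\]
As $|B|-2kt=O(\eps\mu)$ and $qb^2/t=4\mu k+O(b^2)$, we obtain
\[
\sum_c\sum_{i\le q}(x_{ic}-b/t)^2=O(\eps qb^2).
\]
Call $G_i$ \emph{mixed} if $i\le q$ and $x_{ic}\ge b/(2t)$ for all $c$. Then all but $O(\eps q)$ of $G_1,\dots,G_q$ are mixed.

Say that $z\in Z$ is \emph{lost} at $G_i$ if it has no in-neighbour of its own colour in $G_i$. Lost vertices can be omitted from $z_c$ in \eqref{eq:block}. Summing over $c$ shows that at most $K-kt\le2\eps\mu$ vertices are lost at each mixed block.

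\medskip\noindent\emph{Both $Z^1$ and $Z^2$ contain all colours.}
Take a mixed block $G_i$ with $2a<i\le q$. Its only edges to $Z$ are the matching edges. So each of its vertices of colour $c$ has at least $m_c=k-D_{ic}-1$ out-neighbours in $G_i\cap V_c$. Now $m_c\le x_{ic}/2$ and $\sum_cm_c=b/2-O(\eps\mu)$, so $m_c=x_{ic}/2-O(\eps\mu)$.

Every interval of $2\mu$ consecutive vertices of $G_i$ contains at least $m_c$ vertices of colour $c$. This is trivial if it contains them all, and otherwise we consider the last vertex of colour $c$ before the interval. The complement also contains such an interval, so each interval has $x_{ic}/2+O(\eps\mu)$ vertices of colour $c$. Compare the intervals $[1,2\mu]$ and $[\mu+1,3\mu]$, and recall that few vertices are lost. Using also $z_c>m_c\ge\mu/t-O(\eps\mu)$, we find that for every $c$,
\begin{equation}\label{eq:Z}
|Z^1\cap V_c|=|Z^2\cap V_c|+O(\eps\mu),\quad\text{and both numbers lie in }[\eta\mu,(1-\eta)\mu].
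\end{equation}

\medskip\noindent\emph{The in-degrees in $Z$.}
Given $c$, let $y_z$ count the leaves of $z\in Z^1$ of colour $c$ in $G_1,\dots,G_a$. Let $y'_{z'}$ count the leaves of $z'\in Z^2$ of colour $c$ in $G_{a+1},\dots,G_{2a}$. The numbers $\theta_c=2|Q\cap V_c|+(\|y\|_1+\|y'\|_1)/2$ add up to $2K$, so we can fix $c$ with $\theta_c\le2k+O(\mu)$.

Put $I=Z^1\cap V_c$ and $J=Z^2\cap V_c$. For $z\in I$ and $z'\in J$, the in-degrees of $z$ and $z'$ within $V_c$ add up to $\theta_c+\frac12(Hy')_z-\frac12(H^{\mathsf T}y)_{z'}+O(\mu)$. This is at least $2k$, so
\begin{equation}\label{eq:compare}
(H^{\mathsf T}y)_{z'}\le(Hy')_z+O(\mu).
\end{equation}
In each of $G_1,\dots,G_a$, the only in-neighbour of a vertex of $Z^1$ is its leaf. The bounds on lost vertices and on blocks that are not mixed therefore give $\|y/a-\one_I\|_1=O(\eps\mu)$. The entries of $y/a-\one_I$ lie in $[-1,1]$, so
\[
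\|H^{\mathsf T}(y/a-\one_I)\|_1\le\sqrt\mu\,\|H\|\,\|y/a-\one_I\|_2=O(\sqrt\eps\,\mu^{3/2}).
\]
The same bound holds for $H(y'/a-\one_J)$.

Let $g=\one_I^{\mathsf T}H\one_J=O(\mu^{3/2})$. Divide \eqref{eq:compare} by $a$ and average over $z\in I$. Since $\mu/a=O(\sqrt{\eps\mu})$, for every $z'\in J$ we get
\[
(H^{\mathsf T}y/a)_{z'}\le g/|I|+O(\sqrt{\eps\mu})=g/|J|+O(\sqrt{\eps\mu}),
\]
using \eqref{eq:Z}. The entries of $H^{\mathsf T}\one_I$ indexed by $J$ have mean $g/|J|$, and we have shown that their total excess over this mean is $O(\sqrt\eps\,\mu^{3/2})$. Their total absolute deviation is twice that excess. Hence at least $|J|/2\ge\eta\mu/2$ of them lie in an interval of length $O(\sqrt{\eps\mu})$. For small $\eps$, this contradicts Lemma~\ref{lem:matrix}.
\end{proof}

\subsection{Small tournaments}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $\eps>0$ be small and put $m=\lfloor2k/(7-\eps)\rfloor$. Take the Paley tournament on $\mathbb Z_7$, in which $i$ dominates $i+1$, $i+2$ and $i+4$. Replace each $i$ by a circular tournament $G_i$ on $2m+1$ vertices, and call $m$ of them \emph{ports}. For each of the nine edges of the triangles $013$, $026$ and $045$, reverse a perfect matching between the corresponding sets of ports.

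The union of these matchings is a subdivision of the graph of three permutations of the ports of $G_0$. Random permutations give an expander (see \cite{HLW}). So we may assume that every set $P$ of at most half of all ports is joined to the other ports by $\Omega(|P|)$ matching edges.

This tournament is $(7m-4)$-connected. Indeed, let $\{X,S,Y\}$ be a partition with $X,Y\ne\emptyset$ and no edge from $X$ to $Y$. Let $I$ and $J$ index the blocks with at least two vertices in $X$ and in $Y$ respectively. If $I$ or $J$ is empty then $|S|\ge7m-4$, as all in- and out-degrees are $7m+3$. If $|I|=1$ then \ref{C} gives $|S|\ge3(2m+1)+m-6$, and the case $|J|=1$ is symmetric. Suppose that $|I|,|J|\ge2$. The Paley tournament has no edge from $I$ to $J$, and any two of its vertices have exactly one common in-neighbour and one common out-neighbour. This forces $|I|=|J|=2$ and $I\cap J\ne\emptyset$, so $|S|\ge8m-4$.

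Suppose that $\{V_1,V_2\}$ is a $(k,2)$-partition. Then $|V_c|>2k$. Let $e_{ic}$ count the matching edges that meet $G_i$ and lie inside $V_c$. Applying \eqref{eq:nbhd} in both directions to $G_i\cap V_c$ gives
\begin{equation}\label{eq:paley}
2k\le|V_c\sm G_i|+e_{ic},
\end{equation}
which also holds if $G_i\cap V_c$ is empty. Summing over $c$ gives $e_{i1}+e_{i2}\ge2m-O(\eps m)$. Each $G_i$ with $i\ne0$ meets exactly $2m$ matching edges, and every matching edge meets such a block. So only $O(\eps m)$ matching edges join $V_1$ to $V_2$. By expansion one part, say $V_2$, contains only $O(\eps m)$ ports. Now \eqref{eq:paley} and $|V_2|\le14m+7-2k$ give $|V_2\cap G_i|=O(\eps m)$ for every $i$. For small $\eps$ this contradicts $|V_2|>2k$. Hence $f_2(k)>7m-4$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For fixed $t\ge2$, we have determined $g_t(k)-kt$ up to a power of $\log k$. Our lower bound does not track the dependence on $t$.

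\begin{question}
Is $g_t(k)=kt+\Theta(k^{2/3})$ for fixed $t\ge2$? How does the second term grow with $t$?
\end{question}

Without an assumption on the order, we have not determined the optimal constant. For two parts, our bounds are $(2+c)k\le f_2(k)\le(5+o(1))k$. By Theorem~\ref{thm:main}, the problem now concerns only tournaments on $O(kt)$ vertices.

\begin{question}
What is $\limsup_{k\to\infty}f_t(k)/(kt)$? Does it tend to $1$ as $t\to\infty$?
\end{question}

\end{document}
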